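\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathcal R_\alpha}
\newcommand{\KK}{\mathcal K_\alpha}
\newcommand{\DD}{\mathcal D}

\title[Gevrey-class persistence for second-grade fluids]{A short proof of Gevrey-class persistence for the second-grade fluid equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower bounds of Paicu and Vicol for the radius of analyticity and Gevrey-class regularity of periodic second-grade fluids. One estimate, based on the Leibniz rule, covers both dimensions and all Gevrey classes. In three dimensions it gives the original bound with an improved constant. In two dimensions it gives a bound that is uniform in time and in the material parameter, with a corrected constant. We also show that a correction is necessary.
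\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the spatial regularity of the second-grade fluid equations
\begin{align}
&\partial_t(u-\alpha^2\Delta u)-\nu\Delta u+\curl(u-\alpha^2\Delta u)\times u+\nabla p=0,\label{eq:u1}\\
&\ddiv u=0,\qquad u(0)=u_0,\label{eq:u2}
\end{align}
on the torus $\TT^d=[0,2\pi]^d$, with $d\in\{2,3\}$. The velocity $u$ has mean zero, $p$ is the pressure, $\nu>0$ is the viscosity, and $\alpha$ is a material parameter. We write $\omega=\curl(u-\alpha^2\Delta u)$ for the vorticity.

The model goes back to Dunn and Fosdick \cite{DF}. For $\alpha>0$ it is well-posed in $H^3$, locally in time if $d=3$ and globally if $d=2$ (cf.~\cite{CiG,CiO,MRW,PR}). The viscous term only damps the high frequencies of $\omega$. As for the Euler equations, one therefore asks whether Gevrey-class regularity of the datum persists, and how fast its radius can shrink.

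Paicu and Vicol \cite{PV} answered these questions with the Fourier method of Foias and Temam \cite{FT}, as developed for the Euler equations by Levermore and Oliver \cite{LO} and by Kukavica and Vicol \cite{KV}. Their three-dimensional proof splits the symbol of a commutator into four parts and needs a separate $H^1$ bound, obtained by para-differential calculus. Their two-dimensional proof uses different norms and two more commutator estimates. We are not aware of another proof of either result.

Here both results are deduced from a single differential inequality for a weighted sum of the norms $\|\partial_m^n\xi\|_{L^2}$, where $\xi=\omega$ if $d=3$ and $\xi=\nabla^\perp\omega$ if $d=2$. Pascal's rule combines convection and stretching into one convolution. With the weights $\rho^n/(n+1)!^s$, every nonlinear term is then absorbed by the decrease of $\rho$, so no separate bound on a Sobolev norm has to be fed into the Gevrey estimate. Apart from a multiple of $\int\|\nabla u\|_{L^\infty}\,dt$, the loss in $\log\rho$ is proportional to the total dissipation, which the same inequality bounds.

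The closest earlier arguments are for the Euler equations. Kukavica and Vicol \cite{KV1} use sums of derivatives with a decreasing radius, and Cappiello and Nicola \cite{CN}, following Alinhac and M\'etivier \cite{AM}, treat the analytic case by induction on the order of differentiation. Our use of the Leibniz rule to isolate $\|\nabla u\|_{L^\infty}$ comes from these works. Both \cite{KV1} and \cite{CN} divide the commutator into many cases and rely on a separate Sobolev estimate. The idea of paying for the loss of radius with the time integral of a dissipative norm is due to Chemin \cite{Ch} (see also \cite{CGP}, and \cite{Z} for another feedback between radius and norm).

We now state the results. The spaces $X_{s,\tau}$, which are those of \cite{PV}, are recalled in Section~\ref{sec:norms}, and $C$ denotes a constant that depends only on the dimension.

\begin{theorem}[The three-dimensional case]\label{thm:3d}
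Let $\nu,\alpha>0$ and $s\ge1$. Let $\omega_0$ be of Gevrey-class $s$, say $\omega_0\in X_{s,\tau_0}$ with $\tau_0>0$, and let $\omega\in C([0,T^*);L^2(\TT^3))$ be the vorticity of the maximal solution. Then for every $t<T^*$ we have $\omega(t)\in X_{s,\tau(t)}$, where
\begin{equation}\label{eq:3d}
\tau(t)=\frac{\tau_0}{C_0}\,e^{-C\int_0^t\|\nabla u\|_{L^\infty}dt'},\qquad
C_0=1+C\tau_0\|\omega_0\|_{X_{s,\tau_0}}\frac{\sqrt{1+\alpha^2}}{\nu\alpha}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{PV}, where the constant is
\[
1+C\tau_0\big(\|\omega_0\|_{H^1}+\|\omega_0\|_{X_{s,\tau_0}}\big)\frac{1+\alpha^2}{\nu\alpha}
+C\tau_0(1+\tau_0)\|\omega_0\|_{H^1}^2\frac{(1+\alpha^2)^2}{\nu^2\alpha^2}.
\]

\begin{theorem}[The two-dimensional case]\label{thm:2d}
Let $\nu>0$, $0\le\alpha\le1$, $s\ge1$, and $u_0\in\DD(e^{\tau_0\Lambda^{1/s}})$ with $\tau_0>0$. Then the unique global solution satisfies $u(t)\in\DD(e^{\tau\Lambda^{1/s}})$ for all $t\ge0$, where
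\begin{equation}\label{eq:2d}
\tau=\frac{\tau_0}{1+C_0\tau_0},\qquad C_0=C\Big(\frac1{\tau_0}+M_1\Big)e^{C(M_0+M_0^{3/2})},
\end{equation}
with $M_0=\nu^{-1}\|u_0\|_{H^3}$ and $M_1=\nu^{-1}\|e^{\frac12\tau_0\Lambda^{1/s}}u_0\|_{H^5}<\infty$. In particular $\tau$ depends neither on $t$ nor on $\alpha$.
\end{theorem}

This is \cite[Theorem 1.2]{PV}, except that the formula for $C_0$ is different. The formula given for \cite[Theorem 3.3]{PV} stays bounded as $\tau_0\to0$ whenever $\|e^{\tau_0\Lambda^{1/s}}u_0\|_{H^3}$ does. No constant with this property is admissible: Proposition~\ref{prop:loss} shows that a term of order $1/\tau_0$ must be present. (In the proof of \cite[Lemma 3.4]{PV}, the factor $\hat u_j\cdot k$ produced by $u\cdot\nabla$ is replaced with $\hat u_j\cdot j$.) That proposition plays no part in the proofs of the two theorems, and no estimate of \cite{PV} is assumed.

\section{Preliminaries}

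All functions are periodic with mean zero. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\TT^d)$, and $\Lambda$, $\Lambda_m$ for the Fourier multipliers with symbols $|k|$, $|k_m|$. We use the embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$, and the classical Gagliardo--Nirenberg--Moser inequality \cite[Chapter 13, Proposition 3.6]{T}
\begin{equation}\label{eq:moser}
\|\partial^\beta f\,\partial^\gamma g\|\le C\big(\|f\|_{L^\infty}\|g\|_{H^r}+\|f\|_{H^r}\|g\|_{L^\infty}\big),\qquad |\beta|+|\gamma|=r,
\end{equation}
which is needed only for $r\le4$.

\subsection{Analytic and Gevrey-class norms}\label{sec:norms}
For $s\ge1$ and $\tau>0$, let $\DD(e^{\tau\Lambda^{1/s}})$ be the space of $f$ with $e^{\tau\Lambda^{1/s}}f\in L^2$, and let $X_{s,\tau}$ be the space with norm
\[
\|f\|_{X_{s,\tau}}^2=\sum_{m=1}^d\|\Lambda_me^{\tau\Lambda_m^{1/s}}f\|^2 .
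\]
The union over $\tau>0$ of either family is the Gevrey-class $s$, and $\tau$ measures the radius. Since $|k|\le\sqrt d\max_m|k_m|$, we have $X_{s,\tau}\subset\DD(e^{\tau\Lambda^{1/s}/\sqrt d})$.

Our estimates are carried out on the quantities
\[
[f]_n=\sum_{m=1}^d\|\partial_m^nf\|,\qquad
\Phi(f,\rho)=\sum_{n=1}^\infty\frac{\rho^n}{(n+1)!^s}\,[f]_n .
\]
Mixed derivatives are controlled as well, because $|k^\beta|\le\max_m|k_m|^{|\beta|}$ gives
\begin{equation}\label{eq:mixed}
\|\partial^\beta f\|\le[f]_{|\beta|}.
\end{equation}
The next lemma, proved in Section~\ref{app:norms}, shows that no radius is lost in passing between $\Phi$ and $X_{s,\tau}$.

\begin{lemma}\label{lem:norms}
Let $\rho=(\tau/s)^s$. Then $\Phi(f,\rho)\le\sqrt d\,\tau\|f\|_{X_{s,\tau}}$. Conversely, if $\Phi(f,\rho)<\infty$, then $f\in X_{s,\tau'}$ for all $\tau'<\tau$.
\end{lemma}

\subsection{Vorticity formulation}\label{sec:vort}
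Let $\RR=-\Delta(I-\alpha^2\Delta)^{-1}$. The curl of \eqref{eq:u1} is
\begin{equation}\label{eq:w}
\partial_t\omega+\nu\RR\omega+u\cdot\nabla\omega=\omega\cdot\nabla u .
\end{equation}
If $d=2$, then $\omega$ is a scalar and the right side is absent, but it is well known that the stretching term reappears in the equation for $\nabla^\perp\omega$. We therefore set
\begin{align*}
\xi&=\omega=(I-\alpha^2\Delta)\curl u, & K&=1/\alpha, &&\text{if } d=3,\\
\xi&=\nabla^\perp\omega=(I-\alpha^2\Delta)\Delta u, & K&=1, &&\text{if } d=2,
\end{align*}
so that in both dimensions
\begin{equation}\label{eq:xi}
\partial_t\xi+\nu\RR\xi+u\cdot\nabla\xi=\xi\cdot\nabla u,\qquad
|\hat\xi_k|=|k|^{4-d}(1+\alpha^2|k|^2)|\hat u_k| .
\end{equation}
The symbol of $\RR^{1/2}$ is $|k|(1+\alpha^2|k|^2)^{-1/2}$. With $\mu=\nu/\sqrt{1+\alpha^2}$, it follows that for every $f$ and every multi-index $\beta$,
\begin{equation}\label{eq:R}
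\mu\|f\|\le\nu\|\RR^{1/2}f\|,\qquad
\|\partial^\beta u\|_{H^3}\le CK\|\RR^{1/2}\partial^\beta\xi\| .
\end{equation}

We take as known the Sobolev theory that defines $T^*$. For $\alpha>0$ and $u_0\in H^3$ there is a unique maximal solution $u\in C([0,T^*);H^3)$, and $T^*=\infty$ if $d=2$ (cf.~\cite{CiG,CiO,MRW,PR}). For $\alpha=0$ and $d=2$ we have the Navier--Stokes equations, for which smooth data give a unique global smooth solution \cite{CF}.

Smooth data also give smooth solutions on all of $[0,T^*)$ when $\alpha>0$. To see this, note that
\begin{equation}\label{eq:damp}
\nu\RR\omega=\lambda(\omega-\curl u),\qquad\lambda=\nu/\alpha^2,
\end{equation}
and view \eqref{eq:w} as a linear transport equation with source $\lambda\curl u$. Suppose that $u$ is locally bounded in time with values in $C^{r,1/2}$. This holds for $r=1$, since $H^3\subset C^{1,1/2}$. The flow of $u$ and its inverse are then in the same class, so integration along characteristics bounds $\omega$ in $C^{r-1,1/2}$. Schauder's estimates then bound $u$ in $C^{r+2,1/2}$, and we iterate.

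\section{The three-dimensional case}

Theorem~\ref{thm:3d} is the case $d=3$ of the following statement, since then $\xi=\omega$ and $K/\mu=\sqrt{1+\alpha^2}/(\nu\alpha)$. The case $d=2$ is used in Section~\ref{sec:2d}. We abbreviate $L(t)=\|\nabla u(t)\|_{L^\infty}$.

\begin{theorem}\label{thm:main}
Let $d=3$ and $\alpha>0$, or $d=2$ and $\alpha\ge0$. If $\xi_0\in X_{s,\tau_0}$, then $\xi(t)\in X_{s,\tau(t)}$ for all $t<T^*$, where
\[
\tau(t)=\frac{\tau_0\,e^{-C\int_0^tL}}{1+CK\mu^{-1}\tau_0\|\xi_0\|_{X_{s,\tau_0}}}.
\]
\end{theorem}

\begin{proof}
We may assume that $\xi_0\neq0$. The solution is smooth, so the functions
\[
a_n(t)=[\xi(t)]_n,\qquad b_n(t)=[\RR^{1/2}\xi(t)]_n
\]
are locally Lipschitz. The Leibniz rule gives the following inequalities, proved in Section~\ref{app:leibniz}.

\begin{lemma}\label{lem:leibniz}
For every $n\ge1$ and almost every $t$,
\begin{equation}\label{eq:an}
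\dot a_n+\mu b_n\le CnLa_n+CK\sum_{\substack{i+l=n\\ i,l\ge1}}\binom{n+1}{i+1}b_ia_l .
\end{equation}
\end{lemma}

Fix $N\ge1$. For a positive function $\rho(t)$ to be chosen, put
\[
p_n=\frac{\rho^n}{(n+1)!^s},\qquad F=\sum_{n=1}^Np_na_n,\qquad G=\sum_{n=1}^Np_nb_n,\qquad H=\sum_{n=1}^Nnp_na_n .
\]
If $n=i+l$, the number
\[
Q=\frac{(n+1)!}{(i+1)!\,(l+1)!}=\frac{(i+2)\cdots(i+l+1)}{2\cdots(l+1)}
\]
is at least $1$, and $p_ip_l=Q^sp_n$. Hence
\[
\binom{n+1}{i+1}p_n=(l+1)Q\,p_n\le2l\,p_ip_l .
\]
Multiplying \eqref{eq:an} by $p_n$ and summing over $n\le N$, we obtain
\begin{equation}\label{eq:key}
\dot F+\mu G\le\Big(\frac{\dot\rho}{\rho}+C_1L+C_1KG\Big)H
\end{equation}
with a dimensional constant $C_1$.

Let $\rho_0=(\tau_0/s)^s$, $\Phi_0=\Phi(\xi_0,\rho_0)$ and $q=C_1K\Phi_0/\mu$. These are finite by Lemma~\ref{lem:norms}. We define $\rho$ by
\begin{equation}\label{eq:rho}
\dot\rho=-C_1(L+KG)\rho,\qquad\rho(0)=\frac{\rho_0}{1+q}.
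\end{equation}
Here $G$ is a polynomial in $\rho$ whose coefficients are nonnegative and continuous in $t$. Thus $\rho$ is positive and nonincreasing, and it exists on $[0,T^*)$. The right side of \eqref{eq:key} now vanishes. Since every term of $F$ contains a factor $\rho$, we get
\[
F(t)+\mu\int_0^tG\le F(0)\le\frac{\Phi_0}{1+q}.
\]
In particular $C_1K\int_0^tG\le q/(1+q)$. We insert this in \eqref{eq:rho} and use $e^x\le1+2x$ on $[0,1]$ to find
\[
\rho(t)\ge\frac{\rho_0}{1+q}\,e^{-q/(1+q)}\,e^{-C_1\int_0^tL}\ge\frac{\rho_0}{1+3q}\,e^{-C_1\int_0^tL}=:\underline\rho(t).
\]
The function $\underline\rho$ does not depend on $N$, and $F(t)\le\Phi_0$. Letting $N\to\infty$ therefore gives
\[
\Phi\big(\xi(t),\underline\rho(t)\big)\le\Phi_0 .
\]
By Lemma~\ref{lem:norms}, $\xi(t)\in X_{s,\tau}$ for all $\tau<\tau_0(\underline\rho/\rho_0)^{1/s}$, and hence for all $\tau<\tau_0\underline\rho/\rho_0$. The same lemma gives $3q<6C_1K\mu^{-1}\tau_0\|\xi_0\|_{X_{s,\tau_0}}$, so the theorem holds with $C=6C_1$.
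\end{proof}

\section{The two-dimensional case}\label{sec:2d}

For $d=2$ and $\alpha\le1$ we have $K/\mu\le\sqrt2/\nu$, so Theorem~\ref{thm:main} is already uniform in $\alpha$. It remains to bound the integral of $L$. We use the same two multipliers as in \cite[Section 3.2]{PV}, but with no Gevrey weight.

\begin{lemma}\label{lem:2d}
If $d=2$, $0\le\alpha\le1$, and $u_0$ is smooth, then $\int_0^\infty L\le C(M_0+M_0^{3/2})$.
\end{lemma}

\begin{proof}
Let $\zeta=\curl u$, so that $\omega=\zeta-\alpha^2\Delta\zeta$ and $\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\zeta$. Set
\[
E=\|\nabla\zeta\|^2+\alpha^2\|\Delta\zeta\|^2=\|\RR^{1/2}\omega\|^2\ge\tfrac12\|\omega\|^2 .
\]
Testing the equation with $\omega$ gives $\frac d{dt}\|\omega\|^2+2\nu E=0$, whence
\begin{equation}\label{eq:enst}
\|\zeta(t)\|\le\|\omega(t)\|\le C\nu M_0e^{-\nu t/2},\qquad\int_0^\infty E\le C\nu M_0^2 .
\end{equation}
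Next we test with $-\Delta\zeta$. Since $\langle u\cdot\nabla\Delta\zeta,\Delta\zeta\rangle=0$, an integration by parts and Ladyzhenskaya's inequality $\|f\|_{L^4}^2\le C\|f\|\|\nabla f\|$ give
\[
\tfrac12\dot E+\nu\|\Delta\zeta\|^2=\langle u\cdot\nabla\zeta,\Delta\zeta\rangle
\le\|\nabla u\|\,\|\nabla\zeta\|_{L^4}^2\le C\|\zeta\|\,\|\nabla\zeta\|\,\|\Delta\zeta\| .
\]
By Young's inequality and \eqref{eq:enst}, $\dot E+\nu\|\Delta\zeta\|^2\le C\nu M_0^2E$. As $E(0)\le C\nu^2M_0^2$, integration yields $\int_0^\infty\|\Delta\zeta\|^2\le C\nu(M_0^2+M_0^4)$. Finally, Agmon's inequality $L\le C\|\zeta\|^{1/2}\|\Delta\zeta\|^{1/2}$ and H\"older's inequality show that
\[
\int_0^\infty L\le C\Big(\int_0^\infty\|\zeta\|^{2/3}\Big)^{3/4}\Big(\int_0^\infty\|\Delta\zeta\|^2\Big)^{1/4}\le CM_0^{1/2}(M_0^2+M_0^4)^{1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
We have $\|\xi_0\|_{X_{s,\tau_0/2}}\le C\nu M_1$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:2d}, $\xi(t)\in X_{s,\sigma}$ for all $t\ge0$, where
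\[
\sigma=\frac{\tau_0\,e^{-C(M_0+M_0^{3/2})}}{2(1+C\tau_0M_1)} .
\]
Since $|\hat u_k|\le|\hat\xi_k|$, it follows that $u(t)\in\DD(e^{\sigma\Lambda^{1/s}/\sqrt2})$. If the constant in \eqref{eq:2d} is large enough, then $\sigma/\sqrt2\ge\tau_0/(1+C_0\tau_0)$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:norms}}\label{app:norms}
Put $y=\tau|k_m|^{1/s}/s$ and $z_n=y^n/(n+1)!$, so that $\rho^n|k_m|^n/(n+1)!^s=z_n^s$. We have both $z_n\le e^y$ and $z_n\le ye^y/(n(n+1))$. Because $k_m$ is an integer, it follows that
\[
z_n^s\le\frac{ye^{sy}}{n(n+1)}\le\frac{\tau|k_m|e^{\tau|k_m|^{1/s}}}{n(n+1)} .
\]
Plancherel's theorem and summation over $n$ and $m$ give the first claim.

For $0<\theta<1$ we have $e^{\theta y}=1+\sum_{n\ge1}(n+1)\theta^nz_n\le C_\theta(1+\sup_nz_n)$. Raising this to the power $s$ gives
\[
e^{\theta\tau|k_m|^{1/s}}\le C_{\theta,s}\Big(1+\sum_{n\ge1}z_n^s\Big).
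\]
Hence $\|e^{\theta\tau\Lambda_m^{1/s}}f\|\le C_{\theta,s}(\|f\|+\Phi(f,\rho))$ by Minkowski's inequality. The extra factor $|k_m|$ in the norm of $X_{s,\tau'}$ is absorbed by taking $\theta\tau>\tau'$.\qed

\subsection{Proof of Lemma~\ref{lem:leibniz}}\label{app:leibniz}
Fix $m$ and write $\partial=\partial_m$. Differentiating \eqref{eq:xi}, we get
\begin{gather*}
(\partial_t+\nu\RR+u\cdot\nabla)\partial^n\xi=\sum_{i=0}^nf_i,\\
f_i=\binom ni\partial^{n-i}\xi\cdot\nabla\partial^iu-\binom n{i+1}\partial^{i+1}u\cdot\nabla\partial^{n-i-1}\xi,
\end{gather*}
where the second term of $f_n$ is absent. We take the inner product with $\partial^n\xi$, use $\ddiv u=0$ and the first inequality in \eqref{eq:R}, and divide by $\|\partial^n\xi\|$. This gives
\begin{equation}\label{eq:energy}
\frac d{dt}\|\partial^n\xi\|+\mu\|\RR^{1/2}\partial^n\xi\|\le\sum_{i=0}^n\|f_i\| .
\end{equation}
At almost every time at which $\partial^n\xi=0$ the left side vanishes, so \eqref{eq:energy} holds almost everywhere.

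Both terms of $f_i$ carry $i+1$ derivatives on $u$ and $n-i$ derivatives on $\xi$, and their coefficients add up to $\binom{n+1}{i+1}$. By \eqref{eq:mixed} and \eqref{eq:R}, we have $\|\partial^\beta u\|_{H^3}\le CKb_i$ for $|\beta|=i\ge1$. So the derivatives of $u$ of order $i+1$ are bounded by $CKb_i$ in $L^\infty$, and
\[
\|f_0\|\le C(n+1)La_n,\qquad\|f_i\|\le CK\binom{n+1}{i+1}b_ia_{n-i}\quad(1\le i\le n-1).
\]

Only $f_n=\xi\cdot\nabla\partial^nu$ is left. If $n\ge2$, then
\[
\|f_n\|\le\|\xi\|_{L^4}\|\nabla\partial^nu\|_{L^4}\le Ca_1\|\partial^{n-1}u\|_{H^3}\le CKb_{n-1}a_1,
\]
which is dominated by the term $i=n-1$ in \eqref{eq:an}. If $n=1$, we note that $\xi$ consists of derivatives of $\nabla u$ of order $3-d$, plus $\alpha^2$ times derivatives of $\nabla u$ of order $5-d$. Applying \eqref{eq:moser} to the entries of $\nabla u$, and then the formula for $|\hat\xi_k|$ in \eqref{eq:xi}, we find
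\[
\|\xi\cdot\nabla\partial u\|\le CL\big(\|\nabla u\|_{H^{4-d}}+\alpha^2\|\nabla u\|_{H^{6-d}}\big)\le CL\|\nabla\xi\|\le CLa_1 .
\]
Summing \eqref{eq:energy} over $m$ proves \eqref{eq:an}.\qed

\subsection{The term $1/\tau_0$ in \eqref{eq:2d} is necessary}
We show that the flow can reduce the radius by a fixed factor, however small $\tau_0$ is. The mechanism is shear, as for the Euler equations (cf.~\cite{CKV}).

\begin{proposition}\label{prop:loss}
Let $d=2$, $\nu>0$ and $0<\alpha<1$. There is $\kappa>1$ such that, for every $\tau_0\in(0,1]$, some datum with $\|e^{\tau_0\Lambda}\omega_0\|\le C$ has $\omega(1)\notin\DD(e^{\tau_0\Lambda/\kappa})$.
\end{proposition}

For these data $\|e^{\tau_0\Lambda}u_0\|_{H^3}\le C\alpha^{-2}$ uniformly in $\tau_0$, while the lower bound $\tau_0/(1+C_0\tau_0)$ can hold only if $C_0\ge(\kappa-1)/\tau_0$.

\begin{proof}
We work on $0\le t\le1$ and write $\KK$ for the operator $\omega\mapsto u$. By \eqref{eq:damp}, the difference $\theta=\omega'-\omega$ of two smooth solutions satisfies
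\begin{equation}\label{eq:diff}
(\partial_t+u\cdot\nabla+\lambda)\theta=S\theta,\qquad Sf:=\lambda(I-\alpha^2\Delta)^{-1}f-\KK f\cdot\nabla\omega' .
\end{equation}
The operator $\KK$ maps $H^{-1}$ into $H^2\subset L^\infty$. Also $\|\nabla\omega'\|\le\|\nabla\omega_0'\|\exp\int_0^1\|\nabla u'\|_{L^\infty}$, and the integral is controlled by Lemma~\ref{lem:2d}. Hence
\begin{equation}\label{eq:S}
\|Sf\|\le c\|f\|_{H^{-1}},\qquad\|\theta(t)\|\le e^c\|\theta(0)\|,
\end{equation}
where $c$ depends only on $\nu$, $\alpha$, and a bound for $\|\omega_0'\|_{H^1}$.

Let $A=(A_1,A_2)$ denote the inverse of the flow map of a solution. The datum $\cos x_2$ generates a shear flow with $A_1(1,x)=x_1+b\sin x_2$ for some $b\ne0$. Choose $\kappa>1$ with $\kappa^4<1+b^2/2$. We apply \eqref{eq:S} with $\omega'$ equal to this shear flow, and use that $\KK$ maps $L^2$ into $C^1$. This gives $\delta\in(0,1)$, independent of $\tau_0$, such that
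\begin{equation}\label{eq:stretch}
\int_{\TT^2}|\nabla A_1(1,x)|^2\,dx>4\pi^2\kappa^4
\end{equation}
for every datum in the ball $\mathcal B=\{\omega_0:\|e^{\tau_0\Lambda}(\omega_0-\cos x_2)\|<\delta\}$.

Set $\tau=\tau_0/\kappa$, and suppose that $\|e^{\tau\Lambda}\omega(1)\|$ is finite for all data in $\mathcal B$. Since $\mathcal B$ is bounded in $H^1$, this norm is lower semicontinuous on $\mathcal B$ by \eqref{eq:S} and Fatou's lemma. By Baire's theorem it is bounded on a smaller ball, whose center we call $\omega_0$. For a small fixed $\eta>0$, that ball contains all the data
\[
\omega_0'=\omega_0+\varepsilon_j\cos jx_1,\qquad\varepsilon_j=\eta e^{-\tau_0j},\qquad j=1,2,\dots
\]
The corresponding differences $\theta_j$ therefore satisfy $\sup_j\|e^{\tau\Lambda}\theta_j(1)\|<\infty$.

Let $A$ belong to the solution with datum $\omega_0$, and put $g_j=\cos(jA_1)$. Then $e^{-\lambda t}g_j$ solves \eqref{eq:diff} with zero right side. Since $A(t)$ is a smooth measure-preserving diffeomorphism, a change of variables and an integration by parts give $\|g_j\|_{H^{-1}}=O(1/j)$. By \eqref{eq:S} and Gr\"onwall's inequality,
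\begin{equation}\label{eq:wkb}
\|\varepsilon_j^{-1}\theta_j(1)-e^{-\lambda}g_j(1)\|=O(1/j).
\end{equation}
Let $P_j$ be the projection onto the frequencies $|k|>\kappa^2j$. At $t=1$,
\[
\|\nabla g_j\|^2\le\kappa^4j^2\|g_j\|^2+\|P_jg_j\|\,\|\Delta g_j\| .
\]
Here $\|g_j\|^2=2\pi^2$ and $\|\Delta g_j\|=O(j^2)$. Moreover $j^{-2}\|\nabla g_j\|^2\to\frac12\int|\nabla A_1|^2$, by the Riemann--Lebesgue lemma in the variable $A(1,x)$. Thus \eqref{eq:stretch} forces $\liminf_j\|P_jg_j(1)\|>0$. Together with \eqref{eq:wkb}, this gives $c'>0$ such that, for large $j$,
\[
\|e^{\tau\Lambda}\theta_j(1)\|\ge e^{\kappa\tau_0j}\|P_j\theta_j(1)\|\ge c'e^{(\kappa-1)\tau_0j}.
\]
The right side is unbounded, which is a contradiction.
\end{proof}

\end{document}
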